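\documentclass[11pt,british]{article}
\usepackage[T1]{fontenc}
\usepackage{babel}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[numbers]{natbib}
\usepackage{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\theoremstyle{definition}
\newtheorem{assu}{Assumption}
\renewcommand{\theassu}{A\arabic{assu}}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\init}{\theta_{\mathrm{init}}}
\newcommand{\Jin}{J_{\mathrm{in}}}
\newcommand{\tv}{\tilde\vartheta}
\newcommand{\nd}{n\delta_n^2}

\title{A short proof of polynomial time guarantees for sampling\\ from locally log-concave posteriors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
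\maketitle

\begin{abstract}
High-dimensional posterior measures which are log-concave only near the ground
truth are considered. Altmeyer (2022) showed that they are exponentially close
in Wasserstein distance to a log-concave surrogate, and that a Langevin
algorithm with a suitable initialiser samples from them at polynomial cost.
A short proof of these results is given, under the same assumptions and with
bounds that are at least as strong. The statistical analysis of the surrogate
is replaced by a deterministic lemma: a log-concave measure which is
proportional to a concentrated measure on a large enough ball inherits its
tail bound. The guarantees for the algorithm, including its exit time from the
region of curvature, are derived without stochastic calculus.
\end{abstract}

\section{Introduction}\label{sec:intro}

Bayesian inference on a parameter of growing dimension $p$ from $n$
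observations $Z^{(n)}$ requires integrals against the posterior density
\begin{equation}\label{eq:posterior}
\pi(\theta|Z^{(n)})\propto e^{\ell_n(\theta)}\pi(\theta),\qquad\theta\in\R^p,
\end{equation}
where $\ell_n$ is the log-likelihood and $\pi$ the prior density. When
\eqref{eq:posterior} is strongly log-concave and smooth, Langevin algorithms
compute them in polynomially many steps \citep{dalalyan,durmusmoulines}. In
non-linear models log-concavity usually fails, and a Markov chain started at a
bad point can need exponential time \citep{bandeira}.

Nickl and Wang \citep{nicklwang} overcame this for an inverse problem by using
the curvature of $\ell_n$ near the ground truth. They modify $\ell_n$ outside a
small ball to make it concave, and show that the resulting \emph{surrogate}
posterior is close to the true one. The method is developed further in
\citep{bohrnickl} and \citep[Section~5.1]{nickl}; for recent work see
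\citep{castre,wang}. Altmeyer \citep{altmeyer} established it for general
statistical models under local likelihood conditions. His main result, the
Wasserstein approximation \citep[Theorem~2.7]{altmeyer}, leads to polynomial
time guarantees for the surrogate and the vanilla Langevin algorithm
\citep[Theorems~2.9, 2.11, 2.12 and Corollary~2.13]{altmeyer}. These are then
applied to generalised linear models, density estimation and Darcy's problem.

In this work we give a simpler proof of the approximation theorem and of the
general guarantees just listed. The obstacle in the approximation theorem is
that $e^{\tilde\ell_n}$, with $\tilde\ell_n$ the modified log-likelihood, is not
a likelihood. Posterior contraction theory therefore does not apply to the
surrogate, and the proofs known to us supply a second contraction argument for
it. In \citep{nicklwang,bohrnickl} this goes through the analysis of the MAP
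estimator. In \citep{altmeyer} it consists of a quadratic bound on
$\tilde\ell_n$, a change of measure, estimates for a ratio of random
normalising factors and a passage between two contraction rates.

We show that no such argument is needed. The true posterior gives almost no
mass to an annulus inside the ball on which the two measures are proportional,
and so neither does the surrogate. Now a suitable convex combination of any
more distant shell with the central ball lies in that annulus. By
log-concavity the masses of the shells must decay geometrically. This is a
variant of the proof of Borell's lemma \citep{borell}, with an annulus in place
of the complement of a convex set. It involves no randomness, no curvature
constant and no dependence on the dimension.

The sampling guarantees in \citep{altmeyer} use a bound on the mode of the
surrogate and the diffusion estimates of \citep{durmusmoulines}. For the exit
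time they also use It\^o's formula, Girsanov's theorem, a comparison with an
Ornstein--Uhlenbeck process and a pathwise discretisation bound. We work with
the chain itself. Because a gradient step is a contraction, the trajectory is a
Lipschitz function of the Gaussian innovations, and one concentration
inequality controls both the ergodic averages and the exit time. The bias is
bounded by a Taylor expansion of a Hamiltonian flow.

The ideas in this second part are known, and our contribution there is to
combine them. Adding up one-step errors along a contraction follows
\citep{dalalyan}. The view of a Langevin step as one step of Hamiltonian Monte
Carlo is explained in \citep{neal}, and comparisons with the exact flow are used
in \citep{durmuseberle}. Sharper bias bounds are available \citep{pedrotti}, but
are not needed here. Concentration for contractive chains is treated in
\citep{djellout}, and for Langevin iterates in \citep{altschuler}.

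Section~\ref{sec:general} contains the assumptions, the results and their
proofs, except for two calculus arguments which are given in
Section~\ref{sec:remaining}. We do not revisit the verification of the
assumptions in concrete models.

We write $\norm{\cdot}$ for the Euclidean norm, $\norm{\cdot}_{\mathrm{op}}$ for
the operator norm, $\preceq$ for the order on symmetric matrices and
$\mathcal L(X)$ for the law of $X$. The squared Wasserstein distance
$W_2^2(\mu,\nu)$ is the infimum of $\mathbf E\norm{X-Y}^2$ over all couplings
$X\sim\mu$, $Y\sim\nu$. A function is called \emph{$(m,\Lambda)$-convex} if it
is $m$-strongly convex and has a $\Lambda$-Lipschitz gradient. Besides
Liouville's theorem on volume preservation by Hamiltonian flows, we rely on two
classical inequalities.
\begin{itemize}
\item[(P)] \emph{Pr\'ekopa's inequality} \citep{prekopa,borell}. Let $\nu$ have a
log-concave density on $\R^p$ and let $0<\lambda\le1$. If Borel sets $S,U,R$
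satisfy $\lambda S+(1-\lambda)U\subset R$, then
$\nu(S)^\lambda\nu(U)^{1-\lambda}\le\nu(R)$.
\item[(G)] \emph{Gaussian concentration} \citep[Theorem~5.6]{blm}. If $F$ is a
$\sigma$-Lipschitz function of a standard Gaussian vector, then
$\mathbf P(F-\mathbf EF>t)\le e^{-t^2/(2\sigma^2)}$ for $t>0$.
\end{itemize}

\section{General sampling guarantees}\label{sec:general}

Let $(p_\theta)_{\theta\in\Theta}$ be probability densities with respect to a
common measure, where $\R^p\subset\Theta\subset\ell^\infty(\mathbb N)$. The data
$Z^{(n)}=(Z_i)_{i=1}^n$ are independent with density $p_{\theta_0}$ and have
joint law $\mathbb P^n_{\theta_0}$. We set
$\ell_n(\theta)=\sum_{i=1}^n\log p_\theta(Z_i)$ and write
$\mu=\Pi(\cdot|Z^{(n)})$ for the measure with density \eqref{eq:posterior}.

\subsection{Main assumptions}

The assumptions are those of \citep{altmeyer}. They involve a rate
$\delta_n\to0$ with $\nd\to\infty$, an exponent $\beta\ge1$, a radius $\eta>0$
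and a point $\theta_*\in\R^p$ approximating $\theta_0$, with
$\norm{\theta_*}\le c_0$. The prior, $p$, $\eta$ and $\theta_*$ may vary with
$n$, while $\beta$, $L$ and the constants denoted by $c$, $C$, $\kappa$ do not.
An event has \emph{high probability} if its
$\mathbb P^n_{\theta_0}$-probability is at least $1-c_2e^{-c_1\nd}$ for some
$c_1,c_2>0$ and all $n$. Put
\[
\mathcal B=\{\theta\in\R^p:\norm{\theta-\theta_*}\le\eta\},\qquad
\tilde{\mathcal B}=\{\theta\in\R^p:\norm{\theta-\theta_*}\le3\eta/8\}.
\]

\begin{assu}[regularity]\label{a1}
There are $c_{\max}\ge c_{\min}>0$, $\kappa_1,\kappa_2,\kappa_3\ge0$ and a high
probability event $\mathcal E$ on which $\ell_n\in C^2(\mathcal B)$ and
\[
\norm{\nabla\ell_n(\theta_*)}\le c_{\max}n\delta_np^{\kappa_1},\qquad
c_{\min}np^{-\kappa_3}I\preceq-\nabla^2\ell_n\preceq c_{\max}np^{\kappa_2}I
\quad\text{on }\mathcal B.
\]
The radius satisfies
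$\eta\ge(4c_{\max}/c_{\min})\max(\delta_n^{1/\beta},\delta_np^{\kappa_1+\kappa_3})\log(n+e^8)$.
\end{assu}

\begin{assu}[initialiser]\label{a2}
A point $\init\in\R^p$ with $\norm{\init-\theta_*}\le\eta/8$ is given.
\end{assu}

\begin{assu}[posterior contraction]\label{a3}
For some $C_3>0$, for every $c>0$ and for all $L$ large enough depending on $c$,
the following events have high probability:
\begin{equation}\label{eq:a3}
\Bigl\{\mu\bigl(\norm{\theta-\theta_*}^\beta>L\delta_n\bigr)\le e^{-c\nd}\Bigr\},
\qquad
\Bigl\{\int_{\norm{\theta-\theta_*}\le\delta_n}e^{\ell_n(\theta)-\ell_n(\theta_0)}
\pi(\theta)\,d\theta>e^{-C_3\nd}\Bigr\}.
\end{equation}
\end{assu}

\begin{assu}[prior]\label{a4}
The function $-\log\pi$ is $(m_\pi,\Lambda_\pi)$-convex, its minimiser has norm
at most $c_0$, and $\sup_{n,p}\int\norm\theta^4\pi(\theta)\,d\theta<\infty$.
\end{assu}

Assumptions \ref{a1}--\ref{a4} are in force from now on. With
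$\tilde m=c_{\min}np^{-\kappa_3}$, the lower bound on $\eta$ gives
\begin{equation}\label{eq:score}
\norm{\nabla\ell_n(\theta_*)}\le\tilde m\eta/32\quad\text{on }\mathcal E.
\end{equation}

\subsection{Approximation by a log-concave measure}

We use the surrogate of \citep{altmeyer}, which adapts that of
\citep{nicklwang}. Fix a smooth $v:\R\to[0,1]$ with $v(t)=1$ for $t\le3/4$ and
$v(t)=0$ for $t>7/8$. Let $\varphi$ be a smooth even probability density
supported in $[-1,1]$, and let $v_\eta$ be the convolution of
$t\mapsto(t-5\eta/8)_+^2$ with $t\mapsto(8/\eta)\varphi(8t/\eta)$. For
$K=60c_{\max}\norm v_{C^2}n(1+p^{\kappa_2})$ and $t=\norm{\theta-\init}$ set
\begin{equation}\label{eq:surrogate}
\tilde\ell_n(\theta)=\ell_n(\init)+v(t/\eta)\bigl(\ell_n(\theta)-\ell_n(\init)\bigr)-Kv_\eta(t),
\end{equation}
the middle term being zero where $v$ vanishes. The surrogate posterior
$\tilde\mu$ has density proportional to $e^{-f}$, where
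$f=-\tilde\ell_n-\log\pi$. Its basic properties
\citep[Theorem~2.3]{altmeyer} come from differentiating \eqref{eq:surrogate}
twice, which we do in Section~\ref{sec:proofSurrogate}.

\begin{prop}\label{prop:surrogate}
On $\mathcal E$ we have $\tilde\ell_n=\ell_n$ on $\tilde{\mathcal B}$, and $f$ is
$(m,\Lambda)$-convex with $m=\tilde m+m_\pi$ and $\Lambda=7K+\Lambda_\pi$.
\end{prop}

The main theorem follows. The case $a=1$ contains
\citep[Theorem~2.7]{altmeyer}, where the bound is $3e^{-\nd}$.

\begin{thm}\label{thm:main}
For every $a\ge1$ there is a high probability event
$\tilde{\mathcal E}\subset\mathcal E$ on which
\[
W_2^2(\tilde\mu,\mu)\le e^{-a\nd}.
\]
\end{thm}

We deduce it from a deterministic lemma.

\begin{lem}\label{lem:transfer}
Let $\mu,\nu$ be any probability measures on $\R^p$, with $\nu$ having a
log-concave density. For $x\in\R^p$ and $r>0$ put
\[
U=\{\theta:\norm{\theta-x}\le r\},\qquad
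T(\mu)=\int_{U^c}\norm{\theta-x}^2\,d\mu(\theta).
\]
Suppose that $\mu(U^c)\le1/5$ and that $\nu$ is a positive multiple of $\mu$ on
$\{\theta:\norm{\theta-x}\le3r\}$. Then $T(\nu)\le30\,T(\mu)$ and
$W_2^2(\mu,\nu)\le124\,T(\mu)$.
\end{lem}

\begin{proof}
Take $x=0$ and set $q=\mu(U^c)/\mu(U)\le1/4$. By proportionality, the annulus
$R=\{r<\norm\theta\le3r\}$ satisfies $\nu(R)\le q\nu(U)$. Split $U^c$ into the
shells $S_k=\{(k-1)r<\norm\theta\le kr\}$, $k\ge2$. If $s\in S_k$, $u\in U$ and
$\lambda=2/k$, then
\[
r=\lambda(k-1)r-(1-\lambda)r<\norm{\lambda s+(1-\lambda)u}\le\lambda kr+r=3r.
\]
Thus (P) gives $\nu(S_k)^\lambda\nu(U)^{1-\lambda}\le q\nu(U)$, and so
$\nu(S_k)\le q^{k/2}\le4q\,2^{-k}$. Since $\sum_{k\ge1}k^22^{-k}=6$,
\[
T(\nu)\le\sum_{k\ge2}k^2r^2\nu(S_k)\le24qr^2\le30r^2\mu(U^c)\le30\,T(\mu).
\]

Let $\omega$ be the smaller of the two proportional measures $\mu|_U$ and
$\nu|_U$. Couple $\mu$ and $\nu$ by leaving $\omega$ in place and pairing the
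remainders $\mu-\omega$ and $\nu-\omega$ independently. The remainders together
give $U$ the mass $|\mu(U^c)-\nu(U^c)|\le(T(\mu)+T(\nu))/r^2$. Hence
\[
W_2^2(\mu,\nu)\le2\int\norm\theta^2\,d(\mu+\nu-2\omega)(\theta)
\le4\bigl(T(\mu)+T(\nu)\bigr)\le124\,T(\mu).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $c=C_3+1+4a$ and a corresponding $L$ in Assumption~\ref{a3}. Define $U$ and
$T$ with $x=\theta_*$ and $r=(L\delta_n)^{1/\beta}$. A likelihood ratio has
expectation at most one, so by Assumption~\ref{a4} the expectation of
\[
Y=\int\norm{\theta-\theta_*}^4e^{\ell_n(\theta)-\ell_n(\theta_0)}\pi(\theta)\,d\theta
\]
is bounded in $n$. By Markov's inequality $\{Y\le e^{\nd}\}$ has high
probability. Let $\tilde{\mathcal E}$ be its intersection with $\mathcal E$ and
the two events in \eqref{eq:a3}. On $\tilde{\mathcal E}$ the Cauchy--Schwarz
inequality gives
\begin{equation}\label{eq:tail}
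T(\mu)^2\le\mu(U^c)\int\norm{\theta-\theta_*}^4\,d\mu(\theta)
\le e^{-c\nd}e^{C_3\nd}Y\le e^{-4a\nd}.
\end{equation}
For all but finitely many $n$ we have $r\le\eta/8$, by Assumption~\ref{a1}, and
$e^{a\nd}\ge124$, so that $\mu(U^c)\le1/5$. By Proposition~\ref{prop:surrogate},
Lemma~\ref{lem:transfer} then applies to $\nu=\tilde\mu$ and yields
$W_2^2(\tilde\mu,\mu)\le124e^{-2a\nd}\le e^{-a\nd}$. For the remaining $n$ take
$\tilde{\mathcal E}=\emptyset$ and enlarge $c_2$.
\end{proof}

\begin{rem}[comparison with \citep{altmeyer}]
Lemma~\ref{lem:transfer} replaces Proposition~2.4 and Lemmas~2.5 and~2.6 of
\citep{altmeyer}, as well as the three-term decomposition in the proof of
Theorem~2.7 there. It uses nothing about the form of \eqref{eq:surrogate}. The
theorem therefore holds, on one event, for all log-concave densities which are
proportional to the posterior on $\tilde{\mathcal B}$. The coupling is the usual
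one behind \citep[Theorem~6.15]{villani}, and the fourth moment argument in
\eqref{eq:tail} is taken from \citep{monard,nicklwang}.
\end{rem}

\subsection{Guarantees for the surrogate Langevin algorithm}

Fix data in $\mathcal E$ and a step size $0<\gamma\le2/(m+\Lambda)$, and let
$\tilde{\mathcal E}$ be the event of Theorem~\ref{thm:main} for $a=1$. With
independent $\xi_k\sim N(0,I)$, whose law and expectation are denoted by
$\mathbf P$ and $\mathbf E$, the unadjusted Langevin algorithm is
\begin{equation}\label{eq:ula}
\tv_0=\init,\qquad\tv_{k}=\Psi(\tv_{k-1})+\sqrt{2\gamma}\,\xi_{k},\qquad
\Psi(\theta)=\theta-\gamma\nabla f(\theta).
\end{equation}
We use two standard facts about the $(m,\Lambda)$-convex function $f$.
\begin{itemize}
\item[(F1)] The map $\Psi$ is $\rho$-Lipschitz, where $\rho=1-m\gamma\in[0,1)$.
\item[(F2)] If $x''=-\nabla f(x)$ and $(x(0),x'(0))\sim\tilde\mu\otimes N(0,I)$,
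then $(x(s),x'(s))$ has this same law for all $s$.
\end{itemize}
Their proofs are recalled in Section~\ref{sec:facts}. Put
\begin{equation}\label{eq:GD}
G=\norm{\nabla f(\theta_*)}\le m\eta/32+2c_0\Lambda_\pi,\qquad D^2=G^2/m^2+2p/m,
\end{equation}
where the inequality holds by \eqref{eq:score} and Assumption~\ref{a4}. The
constants appearing in \citep[Theorem~2.9]{altmeyer} are
\[
A=4\bigl(9\eta/8+(2\eta+4c_0)\Lambda_\pi/m\bigr)^2+4p/m,\qquad
B(\gamma)=36\gamma p\Lambda^2/m^2+12\gamma^2p\Lambda^4/m^3.
\]

\begin{thm}\label{thm:mixing}
On $\tilde{\mathcal E}$, for all $k\ge0$,
\begin{equation}\label{eq:mixing}
W_2(\mathcal L(\tv_k),\mu)\le\rho^k(D+\eta/8)+\frac{\Lambda}{3m}\sqrt{2\gamma p}+e^{-\nd/2}.
\end{equation}
In particular,
$W_2^2(\mathcal L(\tv_k),\mu)\le6e^{-\nd}+A(1-m\gamma/2)^k+B(\gamma)$.
\end{thm}

So any precision $\varepsilon\ge3e^{-\nd/2}$ is reached with the step size
$\gamma=\min(1/\Lambda,\varepsilon^2m^2/(2p\Lambda^2))$ as soon as
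$k\ge(m\gamma)^{-1}\log(3(D+\eta/8)/\varepsilon)$, which is the polynomial time
guarantee.

\begin{proof}
Let $x$ be as in (F2) and $t=\sqrt{2\gamma}$. By Taylor's formula, $x(t)$
differs from a Langevin step started at $x(0)$ by
\[
\Psi(x(0))+t\,x'(0)-x(t)=\int_0^t(t-s)\bigl(\nabla f(x(s))-\nabla f(x(0))\bigr)\,ds.
\]
The velocity is standard Gaussian at all times, so $x(s)-x(0)$ has
$L^2(\mathbf P)$-norm at most $s\sqrt p$. The right-hand side thus has
$L^2(\mathbf P)$-norm at most
$\Lambda\sqrt p\,t^3/6=(\gamma\Lambda/3)\sqrt{2\gamma p}$. Couple
$x(0)\sim\tilde\mu$ optimally with $\tv_{k-1}$, and take $x'(0)=\xi_k$
independent of both. Since $x(t)\sim\tilde\mu$, we obtain from (F1)
\begin{equation}\label{eq:recursion}
W_2(\mathcal L(\tv_k),\tilde\mu)\le\rho\,W_2(\mathcal L(\tv_{k-1}),\tilde\mu)
+(\gamma\Lambda/3)\sqrt{2\gamma p}.
\end{equation}
To start the recursion, integrate by parts and use strong convexity:
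\[
p=\int(\theta-\theta_*)^\top\nabla f\,d\tilde\mu
\ge\int\bigl(m\norm{\theta-\theta_*}^2-G\norm{\theta-\theta_*}\bigr)\,d\tilde\mu
\ge\frac m2\int\norm{\theta-\theta_*}^2\,d\tilde\mu-\frac{G^2}{2m}.
\]
This says $\int\norm{\theta-\theta_*}^2\,d\tilde\mu\le D^2$, whence
$W_2(\mathcal L(\tv_0),\tilde\mu)\le D+\eta/8$. Iterating \eqref{eq:recursion}
and applying Theorem~\ref{thm:main} proves \eqref{eq:mixing}. For the last
claim use $(y_1+y_2+y_3+y_4)^2\le2y_1^2+6(y_2^2+y_3^2+y_4^2)$ with
$y_1=\rho^kD$, and note that $2D^2+6(\eta/8)^2\le A$ by \eqref{eq:GD}.
\end{proof}

The next lemma will serve for both ergodic averages and exit times. For
integers $i\ge0$, $J\ge1$ write $\tilde F_{i,J}(h)=J^{-1}\sum_{k=i+1}^{i+J}h(\tv_k)$.

\begin{lem}\label{lem:concentration}
If $h:\R^p\to\R$ is $1$-Lipschitz, then $F=\tilde F_{i,J}(h)$ satisfies
\[
\mathbf P(F-\mathbf EF>t)\le\exp\bigl(-mt^2\max(1,m\gamma J)/4\bigr),\qquad t>0.
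\]
\end{lem}

\begin{proof}
Change each $\xi_j$ by a vector of length $d_j$. By (F1), $\tv_k$ moves by at
most $\sqrt{2\gamma}\sum_{j\le k}\rho^{k-j}d_j$. So $F$ changes by at most
$\sqrt{2\gamma}\sum_{j=1}^{i+J}w_jd_j$, where
$w_j=J^{-1}\sum_{k=\max(j,i+1)}^{i+J}\rho^{k-j}$. Summing geometric series gives
$\sum_jw_j\le1/(m\gamma)$ and $\max_jw_j\le1/\max(1,m\gamma J)$. Therefore $F$
is a $\sigma$-Lipschitz function of $(\xi_1,\dots,\xi_{i+J})$ with
\[
\sigma^2=2\gamma\sum_jw_j^2\le\frac{2}{m\max(1,m\gamma J)},
\]
and (G) applies.
\end{proof}

We recover \citep[Theorem~2.11]{altmeyer} with the constant $c_F=1/16$, and
without the denominator $1+1/(mJ\gamma)$ in the exponent.

\begin{thm}\label{thm:functionals}
Let $\varepsilon\ge(48e^{-\nd}+8B(\gamma))^{1/2}$ and
$\Jin\ge\frac2{m\gamma}\lvert\log(\varepsilon^2/(8A))\rvert$. On
$\tilde{\mathcal E}$, for all $1$-Lipschitz $h$ and all $J\ge1$,
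\[
\mathbf P\Bigl(\Bigl|\tilde F_{\Jin,J}(h)-\int h\,d\mu\Bigr|>\varepsilon\Bigr)
\le2\exp(-\varepsilon^2m^2J\gamma/16).
\]
\end{thm}

\begin{proof}
For $k\ge\Jin$, Theorem~\ref{thm:mixing} gives
$W_2^2(\mathcal L(\tv_k),\mu)\le\varepsilon^2/8+\varepsilon^2/8$. The mean of
$\tilde F_{\Jin,J}(h)$ is thus within $\varepsilon/2$ of $\int h\,d\mu$. Apply
Lemma~\ref{lem:concentration} to $\pm h$ with $t=\varepsilon/2$.
\end{proof}

\subsection{Guarantees for the vanilla Langevin algorithm}

Let $(\vartheta_k)_{k\ge0}$ be defined as in \eqref{eq:ula}, with the same
innovations and with $\ell_n$ in place of $\tilde\ell_n$. The value assigned to
$\nabla\ell_n$ outside $\mathcal B$ will play no role. By
Proposition~\ref{prop:surrogate}, the two chains coincide up to the time
$\tau=\inf\{k\ge1:\tv_k\notin\tilde{\mathcal B}\}$.

\begin{thm}\label{thm:exit}
Suppose that $2c_0\Lambda_\pi\le\eta m/32$. On $\mathcal E$, for all $J\ge1$,
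\begin{equation}\label{eq:exit1}
\mathbf P(\tau\le J)\le J\exp(-\eta^2m/64)\qquad\text{if }\eta^2m\ge256p,
\end{equation}
and in every case
\begin{equation}\label{eq:exit2}
\mathbf P(\tau\le J)\le\frac{128Jp^{5/2}}{\eta\sqrt m}\exp\Bigl(-\frac{\eta^2m}{1024p}\Bigr).
\end{equation}
\end{thm}

Inequality \eqref{eq:exit2} is \citep[Theorem~2.12]{altmeyer}, where it is
stated under the more restrictive condition $\gamma\le m/(\sqrt{54}\Lambda^2)$.
The exponent in \eqref{eq:exit1} is larger by a factor $16p$.

\begin{proof}
By (F1), $\norm{\Psi(\theta)-\theta_*}\le\rho\norm{\theta-\theta_*}+(1-\rho)G/m$.
Convexity of the square and independence of $\xi_k$ from $\tv_{k-1}$ then give
\[
\mathbf E\norm{\tv_k-\theta_*}^2\le\rho\,\mathbf E\norm{\tv_{k-1}-\theta_*}^2+(1-\rho)D^2.
\]
Let $\eta^2m\ge256p$. As $G/m\le\eta/16$ by \eqref{eq:GD}, we have
$D^2\le3\eta^2/256\le(\eta/8)^2$. By induction
$\mathbf E\norm{\tv_k-\theta_*}^2\le(\eta/8)^2$ for all $k$.
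Lemma~\ref{lem:concentration} for the single term $\norm{\tv_k-\theta_*}$ and
$t=\eta/4$ yields $\mathbf P(\tv_k\notin\tilde{\mathcal B})\le e^{-\eta^2m/64}$.
A union bound proves \eqref{eq:exit1}.

With $y=\eta^2m/p$, the right-hand side of \eqref{eq:exit2} is
$128Jp^2y^{-1/2}e^{-y/1024}$. For $y<256$ it exceeds $8e^{-1/4}>1$. For
$y\ge256$ it exceeds $Je^{-y/64}$, because
$e^{-15y/1024}\le1024/(15y)\le128y^{-1/2}$, so \eqref{eq:exit1} implies
\eqref{eq:exit2}.
\end{proof}

This leads to \citep[Corollary~2.13]{altmeyer}, now for all
$\gamma\le2/(m+\Lambda)$ and all $J\ge1$.

\begin{cor}\label{cor:vanilla}
Take $\varepsilon$ and $\Jin$ as in Theorem~\ref{thm:functionals}, and suppose
that $2c_0\Lambda_\pi\le\eta m/32$ and $1\le\nd\le\eta^2m/p$. On
$\tilde{\mathcal E}$, for all $1$-Lipschitz $h$ and all $J\ge1$,
\[
\mathbf P\Bigl(\Bigl|\frac1J\sum_{k=\Jin+1}^{\Jin+J}h(\vartheta_k)-\int h\,d\mu\Bigr|>\varepsilon\Bigr)
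\le2e^{-\varepsilon^2m^2J\gamma/16}+128(J+\Jin)p^2e^{-\nd/1024}.
\]
\end{cor}

\begin{proof}
On $\{\tau>J+\Jin\}$ the average equals $\tilde F_{\Jin,J}(h)$. Add the bounds
in Theorem~\ref{thm:functionals} and \eqref{eq:exit2}, using
$\eta^2m/p\ge\nd\ge1$.
\end{proof}

\begin{rem}[recovery of the ground truth]
Suppose also that $\norm{\theta_0-\theta_*}^\beta\le C\delta_n$ in $\ell^2$, and
take $h(\theta)=\norm{\theta-\theta_0}$. By \eqref{eq:tail},
$\int h\,d\mu\le(C^{1/\beta}+L^{1/\beta})\delta_n^{1/\beta}+e^{-\nd}$. This is
at most $\varepsilon$ if in addition
$\varepsilon\ge2(C^{1/\beta}+L^{1/\beta})\delta_n^{1/\beta}$. Since $h$ is
convex, the average of the $\vartheta_k$ is then within $2\varepsilon$ of
$\theta_0$, except with the probability in Corollary~\ref{cor:vanilla}. This
gives \citep[Corollary~2.14]{altmeyer} without a union bound over coordinates.
\end{rem}

\section{Remaining proofs}\label{sec:remaining}

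\subsection{Proof of Proposition~\ref{prop:surrogate}}\label{sec:proofSurrogate}

Write $t=\norm{\theta-\init}$, $V=\norm v_{C^2}\ge1$ and
$M=c_{\max}n(1+p^{\kappa_2})\ge\tilde m$, so that $K=60VM$. On
$\tilde{\mathcal B}$ we have $t\le\eta/2$, hence $v(t/\eta)=1$, $v_\eta(t)=0$
and $\tilde\ell_n=\ell_n$.

The Hessian of a radial function $\theta\mapsto u(t)$ has its eigenvalues among
$u''(t)$ and $u'(t)/t$. We have $0\le v_\eta''\le2$ and $v_\eta'(0)=0$. For
$t\ge3\eta/4$, evenness of $\varphi$ gives $v_\eta'(t)=2(t-5\eta/8)\ge t/3$ and
$v_\eta''(t)=2$. So $w(\theta)=v_\eta(t)$ satisfies
\[
0\preceq\nabla^2w\preceq2I\quad\text{on }\R^p,\qquad
\nabla^2w\succeq I/3\quad\text{for }t\ge3\eta/4.
\]
Likewise $\chi(\theta)=v(t/\eta)$, which is constant for $t\le3\eta/4$,
satisfies $\norm{\nabla\chi}\le V/\eta$ and
$\norm{\nabla^2\chi}_{\mathrm{op}}\le4V/(3\eta^2)$. Its support lies in
$\{t\le7\eta/8\}\subset\mathcal B$. On this set Assumption~\ref{a1} and
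\eqref{eq:score} give $\norm{\nabla^2\ell_n}_{\mathrm{op}}\le M$ and
$\norm{\nabla\ell_n}\le M\eta$, and hence $|\ell_n-\ell_n(\init)|\le M\eta^2$.
By the product rule, $g=\chi\cdot(\ell_n-\ell_n(\init))$ lies in $C^2(\R^p)$ and
\[
\norm{\nabla^2g}_{\mathrm{op}}\le(4/3+2+1)VM\le K/12.
\]
Now $-\nabla^2\tilde\ell_n=K\nabla^2w-\nabla^2g\preceq7KI$ everywhere. For
$t\le3\eta/4$ this matrix is bounded below by
$-\nabla^2\ell_n\succeq\tilde mI$, and for $t>3\eta/4$ by
$(K/3-K/12)I\succeq\tilde mI$. Adding $-\log\pi$ finishes the proof.\qed

\subsection{Proof of (F1) and (F2)}\label{sec:facts}

Suppose first that $f$ is smooth. The eigenvalues of $I-\gamma\nabla^2f$ lie in
$[1-\gamma\Lambda,1-\gamma m]\subset[-\rho,\rho]$, which is (F1). The flow of
the Lipschitz vector field $(x,y)\mapsto(y,-\nabla f(x))$ exists for all times.
It conserves $H(x,y)=f(x)+\norm y^2/2$ and, by Liouville's theorem, Lebesgue
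measure. It therefore preserves $e^{-H}\,dx\,dy$, which is (F2).

In general, convolve $f$ with smooth even probability densities whose supports
shrink to the origin. The resulting functions are $(m,\Lambda)$-convex,
dominate $f$ by Jensen's inequality, and converge to $f$ pointwise. Their
gradients converge uniformly, which gives (F1). By Gr\"onwall's lemma their
flows converge as well, and (F2) follows by dominated convergence against
bounded continuous test functions.\qed

\end{document}
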